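\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\sn}[1]{\langle #1\rangle}

\title{A short proof of the large diffusion limit\\
for the heat equation outside the unit ball\\
with a dynamical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fila, Ishige, Kawakami and Lankeit estimated how fast solutions of the heat equation outside the unit ball,
under a dynamical boundary condition, approach solutions of the Laplace equation as the diffusion becomes large.
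We give a short proof of their theorem by means of one Volterra equation.
The proof needs only bounded boundary data and yields the optimal rate in every dimension $N\ge3$.
\end{abstract}

\section{Introduction}
Let $N\ge3$, $\Omega:=\{x\in\mathbb R^N:|x|>1\}$ and $\eps\in(0,1)$.
This paper is concerned with the problem
\begin{equation}\label{heat}
\left\{
\begin{array}{ll}
\eps\partial_tu_\eps-\Delta u_\eps=0 & \mbox{in }\Omega\times(0,\infty),\\[3pt]
\partial_tu_\eps+\partial_\nu u_\eps=0 & \mbox{on }\dO\times(0,\infty),\\[3pt]
u_\eps(\cdot,0)=\varphi & \mbox{in }\Omega,\\[3pt]
u_\eps(\cdot,0)=\varphi_b & \mbox{on }\dO,
\end{array}
\right.
\end{equation}
where $\partial_\nu=-x\cdot\nabla$ is the outer normal derivative on $\dO$,
and with its formal limit as $\eps\to0$,
\begin{equation}\label{laplace}
\left\{
\begin{array}{ll}
\Delta u=0 & \mbox{in }\Omega\times(0,\infty),\\[3pt]
\partial_tu+\partial_\nu u=0 & \mbox{on }\dO\times(0,\infty),\\[3pt]
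u(\cdot,0)=\varphi_b & \mbox{on }\dO.
\end{array}
\right.
\end{equation}
The passage to the limit was justified by Gal~\cite{Gal} in bounded domains
and by Fila, Ishige and Kawakami~\cite{FIK} in the half-space.
The sharp rate $\eps^{1/2}$ was found in \cite{FIKL1} for the half-space
and for radial solutions outside a ball in $\mathbb R^3$.
In the half-space one can now also work with an explicit fundamental solution, see \cite{IKK1,IKK2}.
For \eqref{heat} itself, Fila, Ishige, Kawakami and Lankeit obtained the following result.

\begin{theorem}[{\cite[Corollary~1.1]{FIKL2}}]\label{known}
Let $|x|^{N-2}\varphi$ be bounded and $\varphi_b\in C^{1,\theta}(\dO)$, $0<\theta<1$.
Let $\alpha=1$ if $N=3$ and $1<\alpha<2$ if $N\ge4$.
Then $\|u_\eps(t)-u(t)\|_{L^\infty(\Omega)}=O(\eps^{\alpha/2})$, locally uniformly in $t>0$.
\end{theorem}

It follows from their main theorem \cite[Theorem~1.5]{FIKL2},
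which constructs and estimates $u_\eps$ as the sum of a function $v_\eps$ vanishing on $\dO$
and a harmonic function $w_\eps$.
We know of no proof of that theorem other than the original one, and our purpose is to give a simpler one.

We take the notion of solution from \cite{FIKL2}.
Write $\|\cdot\|_{L^\infty}$ and $|\cdot|_{L^\infty}$ for the norms of $L^\infty(\Omega)$ and $L^\infty(\dO)$.
With $\Gamma_D$ the Dirichlet heat kernel of $\Omega$ and
$K(x,y):=|\dO|^{-1}(|x|^2-1)|x-y|^{-N}$ its Poisson kernel, put
\begin{gather*}
[S_1(t)\phi](x):=\int_\Omega\Gamma_D(x,y,t)\phi(y)\,dy,\\
[H\psi](x):=\int_{\dO}K(x,y)\psi(y)\,d\sigma_y,\qquad
[S_2(t)\psi](x):=[H\psi](e^tx).
\end{gather*}
Thus $H\psi$ is the decaying harmonic extension of $\psi$, $H1=|x|^{2-N}$,
and $u(t)=S_2(t)\varphi_b$ solves \eqref{laplace}.
Further, let $\Phi:=\varphi-H\varphi_b$ and, in $\Omega$,
$$
F_1[\psi](t):=\partial_tS_2(t)\psi,\qquad
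F_2[v](t):=H\partial_\nu v(t)+\int_0^tF_1[\partial_\nu v(s)](t-s)\,ds.
$$

\begin{definition}\label{def}
Suppose that
\begin{equation}\label{class}
v,\nabla v,w\in C(\Ob\times(0,\infty)),\qquad
\int_0^T|\partial_\nu v(t)|_{L^\infty}\,dt<\infty\quad\mbox{for all }T>0.
\end{equation}
The pair $(v,w)$ is a global-in-time solution of \eqref{heat} if, pointwise in $\Ob\times(0,\infty)$,
\begin{align}
v(t)&=S_1(t/\eps)\Phi-\int_0^tS_1((t-s)/\eps)\big(F_1[\varphi_b](s)-F_2[v](s)\big)\,ds,\label{defv}\\
w(t)&=S_2(t)\varphi_b-\int_0^tS_2(t-s)\partial_\nu v(s)\,ds.\label{defw}
\end{align}
\end{definition}

The last condition in \eqref{class} makes the integrals converge. It is not written out in \cite{FIKL2},
where uniqueness is proved in the smaller class of pairs obeying a bound of the form \eqref{bound} below.
Our results are expressed in terms of
$$
\rho(\eps):=\eps^{1/2}\ \ (N=3),\qquad
\rho(\eps):=\eps\log(2/\eps)\ \ (N=4),\qquad
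\rho(\eps):=\eps\ \ (N\ge5).
$$

\begin{theorem}\label{main}
Let $N\ge3$, and let $\varphi$ and $\varphi_b$ be measurable functions with
\begin{equation}\label{data}
\Lambda:=\big\||x|^{N-2}\varphi\big\|_{L^\infty}+|\varphi_b|_{L^\infty}<\infty.
\end{equation}
For each $\eps\in(0,1)$, problem \eqref{heat} has exactly one global-in-time solution $(v_\eps,w_\eps)$.
Given $T>0$, the following holds with a constant $C_T$ depending only on $N$ and $T$.
\begin{itemize}
\item[{\rm(i)}] For $0<t<T$,
\begin{equation}\label{bound}
\|v_\eps(t)\|_{L^\infty}+(t/\eps)^{1/2}\|\nabla v_\eps(t)\|_{L^\infty}+\|w_\eps(t)\|_{L^\infty}\le C_T\Lambda.
\end{equation}
The functions $v_\eps$, $w_\eps$ and their first derivatives in $x$ and $t$ are smooth in $\Omega\times(0,\infty)$,
and bounded and continuous on $\Ob\times[\tau,T]$ for every $\tau\in(0,T)$.
\item[{\rm(ii)}] For $0<t<T$,
\begin{equation}\label{rate}
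t\|v_\eps(t)\|_{L^\infty}+\|w_\eps(t)-S_2(t)\varphi_b\|_{L^\infty}\le C_T\Lambda\rho(\eps).
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The function $u_\eps:=v_\eps+w_\eps$ satisfies the two equations in \eqref{heat} classically.
It takes the initial data in the sense that, as $t\to0$,
$u_\eps(t)-S_1(t/\eps)\varphi\to0$ pointwise in $\Omega$ and
$u_\eps(t)-S_2(t)\varphi_b\to0$ uniformly on $\dO$. Moreover,
$$
\sup_{\tau<t<T}\|u_\eps(t)-S_2(t)\varphi_b\|_{L^\infty}\le C_T(1+\tau^{-1})\Lambda\rho(\eps),\qquad 0<\tau<T.
$$
\end{corollary}

Since $\rho(\eps)\le C\eps^{\alpha/2}$ for every $\alpha$ allowed in Theorem~\ref{known},
these statements contain \cite[Theorem~1.5 and Corollary~1.1]{FIKL2}, and they dispense with the hypothesis $\varphi_b\in C^{1,\theta}$.
Part~(i) of the next theorem is the lower bound \cite[Theorem~1.6]{FIKL2}.
Part~(ii) shows that $\rho(\eps)$ cannot be improved.

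\begin{theorem}\label{lower}
Let $N\ge3$. In each of the following cases, every compact set $\mathfrak K\subset\Omega\times(0,\infty)$
admits $c>0$ such that the stated inequality holds on $\mathfrak K$ for all $\eps\in(0,1)$.
\begin{itemize}
\item[{\rm(i)}] For $\varphi_b\equiv0$ and a suitable $\varphi\ge0$ satisfying \eqref{data}: $u_\eps\ge c\eps^{N/2-1}$.
\item[{\rm(ii)}] For $\varphi_b\equiv1$ and $\varphi=|x|^{2-N}$: $u_\eps-S_2(t)\varphi_b\ge c\rho(\eps)$.
\end{itemize}
\end{theorem}

The source term in \eqref{defv} is $\partial_tw$, which involves a kernel that is singular at the boundary.
Most of the work in \cite{FIKL2} goes into estimating its two parts, with separate exponents for $N=3$ and $N\ge4$,
so as to obtain a contraction in a weighted norm into which the rate is built.
We move the time derivative outside the integral instead.
Then \eqref{defv} becomes an explicit formula for $v$ in terms of $w$,
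and \eqref{defw} becomes a Volterra equation for $w$ alone.
The derivative costs only a factor $1/t$, because bounds for $t^k\partial_t^k$ are inherited by convolutions.
One Neumann series therefore gives existence, uniform bounds and smoothness in time,
and the rate is read off afterwards from a single integral.

Several ingredients are borrowed.
The splitting $u_\eps=v_\eps+w_\eps$ and the formula for $S_2$ are taken from \cite{FIK,FIKL2}.
A related decoupling into the Dirichlet Laplacian and the Dirichlet-to-Neumann operator
was used to prove analyticity of semigroups in \cite{E,EF}.
Neumann series and derivatives weighted by powers of $t$ are classical tools
for weakly singular Volterra equations, see e.g.\ \cite{BPV}.

Section~2 contains the convolution inequality and the bounds for $S_1$ and $S_2$.
Theorem~\ref{main} and its corollary are proved in Section~3, and Theorem~\ref{lower} in Section~4.

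\section{Preliminaries}
In Sections~2 and 3, $C$ denotes constants that depend only on $N$ and on the number of derivatives involved;
$C_T$ may also depend on $T$. We use the Banach spaces
\begin{align*}
X&:=\{\phi\in BC^1(\Ob):\phi=0\mbox{ on }\dO\},&
\|\phi\|_X&:=\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^\infty},\\
Y&:=\{\phi:|x|^{N-2}\phi\in L^\infty(\Omega)\},&
\|\phi\|_Y&:=\big\||x|^{N-2}\phi\big\|_{L^\infty},
\end{align*}
and the closed subspace $Y_h\subset Y$ of functions harmonic in $\Omega$ and continuous on $\Ob$.

For a smooth function $f$ from $(0,\infty)$ to a Banach space and an integer $k\ge0$, let
$$
\sn{f}_k(t):=\max_{0\le i\le k}t^i\|f^{(i)}(t)\|.
$$
We call $f$ \emph{admissible} if $\sn f_k(t)=O(t^{-1/2})$ as $t\to0$ for every $k$.
We write $(f*g)(t):=\int_0^tf(t-s)g(s)\,ds$, so that $1*g$ is the primitive of $g$.

\begin{lemma}\label{conv}
Let $f$ and $g$ be admissible, the values of $f$ being bounded operators
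that can be applied to, or composed with, those of $g$.
Then $f*g$ is admissible, and
$$
\sn{f*g}_k\le3^k\,\sn f_k*\sn g_k,\qquad
\sn{(f*g)'}_k\le\frac{3^{k+1}}{t}\,\sn f_{k+1}*\sn g_{k+1}.
$$
\end{lemma}
\begin{proof}
Write
$$
(f*g)(t)=\int_0^1t\,f((1-s)t)\,g(st)\,ds.
$$
If $t^i\partial_t^i$, $i\le k$, is applied to one of the three factors,
the result is bounded by $t$, $\sn f_k((1-s)t)$ or $\sn g_k(st)$, respectively.
The product of these bounds is $O((1-s)^{-1/2}s^{-1/2})$ locally uniformly in $t>0$,
so we may differentiate under the integral sign.
The Leibniz rule gives the first inequality, and hence admissibility.
The second follows from $\sn{h'}_k\le t^{-1}\sn h_{k+1}$.
\end{proof}

We need three standard facts about the Dirichlet heat semigroup.
\begin{itemize}
\item[$({\rm G}_1)$] $0\le\Gamma_D(x,y,t)\le(4\pi t)^{-N/2}e^{-|x-y|^2/4t}$.
\item[$({\rm G}_2)$] $S_1:(0,\infty)\to\LL(L^\infty(\Omega))$ is smooth and $\sn{S_1}_k\le C$.
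This holds in any open set, since the Gaussian bound implies
$|\partial_t^k\Gamma_D|\le Ct^{-k-N/2}e^{-|x-y|^2/Ct}$; see \cite{D} or \cite[Theorem~6.17]{O}.
\item[$({\rm G}_3)$] For $0<t\le1$, $S_1(t)$ maps $L^\infty(\Omega)$ into $X$ with norm at most $Ct^{-1/2}$;
see \cite[Chapter~IV, Theorem~16.3]{LSU} and also \cite{GeT}.
\end{itemize}

\begin{lemma}\label{S1}
The map $S_1:(0,\infty)\to\LL(Y,X)$ is smooth, and in this space
$$
\sn{S_1}_k(t)\le Cm(t),\qquad m(t):=t^{-1/2}(1+t)^{-(N-3)/2}.
$$
\end{lemma}
\begin{proof}
Let $\|\phi\|_Y\le1$. By $({\rm G}_1)$, $|S_1(t)\phi|$ is bounded both by $1$ and by
$$
Ct^{-N/2}\int_{|y|<\sqrt t}|y|^{2-N}\,dy+t^{1-N/2}\le Ct^{1-N/2}.
$$
With $r:=\min\{1,t/4\}$, the semigroup property gives smoothness and
$S_1^{(i)}(t)=S_1(r)\,S_1^{(i)}(t/2-r)\,S_1(t/2)$.
Hence $t^i\|S_1^{(i)}(t)\phi\|_X\le Cr^{-1/2}(1+t)^{1-N/2}\le Cm(t)$ by $({\rm G}_2)$ and $({\rm G}_3)$.
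\end{proof}

\begin{lemma}\label{S2}
The map $S_2:(0,\infty)\to\LL(L^\infty(\dO),Y_h)$ is smooth and $\sn{S_2}_k\le C$.
Moreover, for $x\in\Ob$ and $t>0$,
\begin{align}
|F_1[\psi](x,t)|+|\nabla[S_2(t)\psi](x)|&\le C(|x|-1+t)^{-1}|\psi|_{L^\infty},\label{grad}\\
|\nabla[S_2(t)\psi](x)|&\le Ct^{-1/2}\|\psi\|_{C^{1/2}(\dO)}.\label{holder}
\end{align}
\end{lemma}
\begin{proof}
Put $\xi:=e^tx$, so that $\partial_t$ acts as $\xi\cdot\nabla_\xi$.
Since $|H\psi(\xi)|\le|\xi|^{2-N}|\psi|_{L^\infty}$,
the interior estimates for harmonic functions in the ball of radius $(|\xi|-1)/2$ about $\xi$ give
$$
|\xi|^i|\nabla^iH\psi(\xi)|\le C\Big(\frac{|\xi|}{|\xi|-1}\Big)^i|\xi|^{2-N}|\psi|_{L^\infty},\qquad i\ge0.
$$
As $|\xi|/(|\xi|-1)\le1+1/t$, we get
$t^i\|\partial_t^iS_2(t)\psi\|_Y\le C(1+t)^ie^{-(N-2)t}|\psi|_{L^\infty}$ for all $i$, which proves the first assertion.
The case $i=1$ gives \eqref{grad}, because $|\xi|-1\ge|x|-1+t$, and it gives \eqref{holder} when $|\xi|\ge2$.
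When $|\xi|<2$, we use $|\nabla_\xi K(\xi,y)|\le C|\xi-y|^{-N}$ and subtract the constant $\psi(\xi/|\xi|)$ from $\psi$:
$$
|\nabla H\psi(\xi)|\le C\|\psi\|_{C^{1/2}}\Big(1+\int_{\dO}|\xi-y|^{1/2-N}d\sigma_y\Big)
\le C(|\xi|-1)^{-1/2}\|\psi\|_{C^{1/2}}.
$$
This completes the proof of \eqref{holder}.
\end{proof}

Inequalities \eqref{grad} and \eqref{holder} will serve only to justify Fubini's theorem and continuity statements.
They do not enter the estimates \eqref{bound} and \eqref{rate}.

\section{Proof of Theorem~\ref{main}}
We drop the index $\eps$ and set
$$
E(t):=S_1(t/\eps),\qquad R:=(S_2*\partial_\nu E)',\qquad \mu(t):=\int_0^tm(s/\eps)\,ds.
$$
The function $\mu$ is increasing, and direct integration shows that
\begin{equation}\label{mu}
\mu(t)\le2(\eps t)^{1/2},\qquad \mu(T)\le C_T\rho(\eps).
\end{equation}
By Lemma~\ref{S1}, $\sn E_k(t)=\sn{S_1}_k(t/\eps)\le Cm(t/\eps)$ in $\LL(Y,X)$.
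Lemmata~\ref{conv} and \ref{S2} then give, in $\LL(Y,Y_h)$,
\begin{equation}\label{R}
\sn R_k(t)\le C\mu(t)/t\le Ct^{-1/2},\qquad 1*R=S_2*\partial_\nu E.
\end{equation}
We first rewrite Definition~\ref{def} in terms of $E$ and $R$.
Inside a convolution, $\varphi$ and $\Phi$ stand for functions constant in time.

\begin{lemma}\label{reduce}
A pair $(v,w)$ satisfying \eqref{class} is a global-in-time solution if and only if
$w:(0,\infty)\to Y$ is continuous and bounded near $0$, and
\begin{align}
v&=\partial_tV,\qquad\mbox{where}\quad V:=E*(\varphi-w),\label{v}\\
w&=S_2\varphi_b+R*(w-\varphi).\label{w}
\end{align}
\end{lemma}
\begin{proof}
Let $g:=\partial_\nu v$. Since $S_2$ is bounded and continuous,
\eqref{defw} implies that $w$ is continuous and bounded near $0$ in $Y$.
So we may assume this throughout, and it suffices to prove two claims.

\emph{If \eqref{defw} holds, then \eqref{defv} is equivalent to \eqref{v}.}
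On $\dO$ both say that $v=0$. In $\Omega$ we have $S_2\psi=H\psi+1*F_1[\psi]$, so \eqref{defw} reads
$$
w=H\varphi_b+1*F,\qquad F:=F_1[\varphi_b]-F_2[v].
$$
Put $\eta(y):=(|y|-1)^{-1/2}$. From \eqref{class}, \eqref{grad} and $(|y|-1+s)^{-1}\le s^{-1/2}\eta(y)$
we get $|F(y,s)|\le p(s)\eta(y)$ with some $p\in L^1_{\rm loc}([0,\infty))$.
Fix $x\in\Omega$. On the shell $1<|y|<(1+|x|)/2$ the function $\eta$ is integrable
and $\Gamma_D(x,y,t)$ is bounded uniformly in $t$, by $({\rm G}_1)$. Outside this shell $\eta$ is bounded. Hence
\begin{equation}\label{fubini}
\big[E(t-s)|F(s)|\big](x)\le C_x\,p(s),\qquad 0<s<t.
\end{equation}
By dominated convergence, the right-hand side $E\Phi-E*F$ of \eqref{defv} is continuous in $t$ at the point $x$.
By Fubini's theorem its primitive is $E*(\Phi-1*F)=V$. So it equals $\partial_tV$.

\emph{If \eqref{v} holds, then \eqref{defw} is equivalent to \eqref{w}.}
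Since $\nabla v$ is continuous and $\|V(t)\|_X\to0$ as $t\to0$, we have $\partial_\nu V=1*g$. Thus, by \eqref{R},
\begin{equation}\label{flux}
S_2*g=(S_2*\partial_\nu V)'=\big(1*R*(\varphi-w)\big)'=R*(\varphi-w),
\end{equation}
and the right-hand sides of \eqref{defw} and \eqref{w} coincide.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
\emph{Existence and uniqueness.}
For $z:=w-\varphi$, equation \eqref{w} reads $z=z_0+R*z$,
where $z_0:=S_2\varphi_b-\varphi$ satisfies $\sn{z_0}_k\le C\Lambda$ in $Y$.
Let $z_{n+1}:=R*z_n$. Lemma~\ref{conv}, \eqref{R} and Euler's beta integral give, by induction,
$$
\sn{z_n}_k(t)\le\frac{C^{n+1}\,t^{n/2}}{\Gamma(1+n/2)}\,\Lambda,
$$
with $C$ independent of $n$. Hence $z:=\sum_{n\ge0}z_n$ is a smooth $Y$-valued solution, and
\begin{equation}\label{z}
\sn z_k\le C_T\Lambda\quad\mbox{on }(0,T)
\end{equation}
for all $k$ and $T$. The same induction with $k=0$, applied to the difference of two solutions,
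shows that no other solution is continuous and bounded near $0$.
Put $w:=\varphi+z=S_2\varphi_b+R*z$, $V:=-E*z$ and $v:=V'$. By Lemma~\ref{conv},
\begin{equation}\label{smooth}
v\in C^\infty((0,\infty);X),\qquad w\in C^\infty((0,\infty);Y_h),
\end{equation}
and, with norms taken in $X$,
\begin{equation}\label{V}
t\|v(t)\|_X\le\sn V_k(t)\le C_T\Lambda\mu(t),\qquad 0<t<T,\quad k\ge1.
\end{equation}
In particular $\|v(t)\|_X\le C_T\Lambda(\eps/t)^{1/2}$, so \eqref{class} holds.
By Lemma~\ref{reduce}, $(v,w)$ is the unique global-in-time solution.

\emph{Estimates.}
We have just bounded $\nabla v$ as required in \eqref{bound}, and \eqref{z} bounds $w$.
If we estimate $V=-E*z$ in $L^\infty(\Omega)$, using $({\rm G}_2)$ in place of Lemma~\ref{S1},
we obtain $t\|v(t)\|_{L^\infty}\le C_T\Lambda t$. This proves \eqref{bound}.
Next, $w-S_2\varphi_b=-(S_2*\partial_\nu V)'$ by \eqref{flux}.
So Lemma~\ref{conv} and \eqref{V} give, in $Y$,
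\begin{equation}\label{diff}
\sn{w-S_2\varphi_b}_k(t)\le\frac{C_T\Lambda}{t}\int_0^t\mu(s)\,ds\le C_T\Lambda\mu(t),\qquad0<t<T.
\end{equation}
Now \eqref{rate} follows from \eqref{V}, \eqref{diff} and \eqref{mu}.

\emph{Regularity.}
In view of \eqref{smooth}, only interior smoothness and the assertion on $\nabla w$ remain.
Being harmonic in $x$, $w$ is smooth in $\Omega\times(0,\infty)$ by \eqref{smooth}.
The Duhamel integral $V$ satisfies $(\eps\partial_t-\Delta)V=\eps(\varphi-w)$ in the sense of distributions.
Differentiation in $t$ yields
\begin{equation}\label{caloric}
(\eps\partial_t-\Delta)(v+w)=0\quad\mbox{in }\Omega\times(0,\infty),
\end{equation}
so $v+w$, and with it $v$, is smooth there.

By \eqref{smooth}, $\Delta v(t)=\eps\partial_t(v+w)(t)$ is bounded in $\Omega$, locally uniformly in $t>0$.
The boundary estimate for the Dirichlet problem \cite[Corollary~8.36]{GT},
$$
\|\partial_\nu v(t)\|_{C^{1/2}(\dO)}\le C\big(\|v(t)\|_{L^\infty}+\|\Delta v(t)\|_{L^\infty}\big),
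$$
therefore bounds $\partial_\nu v(t)$ in $C^{1/2}(\dO)$, locally uniformly in $t>0$.
Using \eqref{grad} and \eqref{bound} for $s<t/2$, and \eqref{holder} for $s\ge t/2$, we find
$$
\|\nabla S_2(t-s)\partial_\nu v(s)\|_{L^\infty}=O\big(s^{-1/2}(t-s)^{-1/2}\big),\qquad 0<s<t,
$$
uniformly in $t\in[\tau,T]$.
By \eqref{defw}, \eqref{grad} and dominated convergence (after the substitution $s=t\sigma$),
$\nabla w$ is bounded and continuous on $\Ob\times[\tau,T]$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
The heat equation is \eqref{caloric}.
Since $\partial_t-x\cdot\nabla$ annihilates $[H\psi](e^tx)$,
\eqref{defw} gives $\partial_tw-x\cdot\nabla w=-H\partial_\nu v$ in $\Omega$.
Letting $|x|\to1$ we get $\partial_tw+\partial_\nu w=-\partial_\nu v$.
This is the boundary condition for $v+w$, because $v=0$ on $\dO$.

As $t\to0$, \eqref{diff} shows that $w(t)-S_2(t)\varphi_b\to0$ uniformly on $\Ob$.
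At each point of $\Omega$ we have $v(t)-E(t)\Phi\to0$ by \eqref{fubini},
while $S_2(t)\varphi_b$ and $E(t)H\varphi_b$ both tend to $H\varphi_b$.
This gives the initial conditions. The last assertion follows from \eqref{rate}.
\end{proof}

\section{Estimates from below}
As in \cite[Section~4]{FIKL2}, we compare $u_\eps$ with a function that vanishes on $\dO$.
Ours is explicit, so that no lower bound for $\Gamma_D$ is needed.
Write $L:=\eps\partial_t-\Delta$ and $B:=\partial_t+\partial_\nu$.
The first lemma is a form of the usual comparison principle (cf.\ \cite{vBD}).

\begin{lemma}\label{comparison}
Let $d\in BC(\Ob\times[0,T])\cap C^1(\Ob\times(0,T])$ be smooth in $\Omega\times(0,T]$.
If $Ld\ge0$ in $\Omega\times(0,T]$, $Bd\ge0$ on $\dO\times(0,T]$ and $d(\cdot,0)=0$, then $d\ge0$.
\end{lemma}
\begin{proof}
For $\delta>0$, the function $d_\delta:=d+\delta(|x|^2+3Nt/\eps)$ attains its minimum
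and satisfies $Ld_\delta>0$ and $Bd_\delta>0$.
At a minimum point with $t>0$ we would have $Ld_\delta\le0$ if $x\in\Omega$, and $Bd_\delta\le0$ if $x\in\dO$.
So the minimum is attained at $t=0$ and is positive. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{sub}
Let
$$
f(\xi):=\int_0^\xi s^{N-3}e^{-s^2/4}\,ds,\qquad
\underline u(x,t):=|x|^{2-N}f\bigg(\frac{|x|-1}{\sqrt{1+t/\eps}}\bigg).
$$
Then $L\underline u\le0$ in $\Omega$, while $\underline u=0$ and $\partial_\nu\underline u\le0$ on $\dO$.
On each compact subset of $\Omega$ we have $\underline u\ge c(1+t/\eps)^{1-N/2}$, with $c>0$ independent of $t\ge0$ and $\eps$.
\end{lemma}
\begin{proof}
Put $r:=|x|$ and $q:=r^{N-2}\underline u$.
From $f''=((N-3)/\xi-\xi/2)f'$ we get $\eps q_t=q_{rr}-\frac{N-3}{r-1}q_r$. Since $q_r\ge0$,
$$
r^{N-2}L\underline u=\eps q_t-q_{rr}+\frac{N-3}{r}q_r=(N-3)\Big(\frac1r-\frac1{r-1}\Big)q_r\le0.
$$
The other assertions hold because $f(0)=0$, $f'\ge0$ and $f(\xi)\ge c\xi^{N-2}$ on bounded intervals.
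\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{lower}}]
In case (i) we choose $\varphi:=\underline u(\cdot,0)=|x|^{2-N}f(|x|-1)$, which does not depend on $\eps$.
In both cases $\Phi$ is continuous and vanishes on $\dO$ and at infinity, so $E(t)\Phi\to\Phi$ uniformly as $t\to0$.
Also $S_2(t)\varphi_b=\varphi_b(e^t|x|)^{2-N}$,
so \eqref{diff} shows that the source term $F=\partial_tw_\eps$ in \eqref{defv} is uniformly $O(t^{-1/2})$.
Hence $u_\eps(t)\to\varphi$ uniformly on $\Ob$, and $u_\eps$ is as regular as Lemma~\ref{comparison} requires.
Choose $0<\tau<T$ with $\mathfrak K\subset\Omega\times[\tau,T]$.

In case (i), Lemma~\ref{comparison} applies to $u_\eps-\underline u$.
Therefore $u_\eps\ge c(1+T/\eps)^{1-N/2}\ge c'\eps^{N/2-1}$ on $\mathfrak K$.

In case (ii), let $d:=u_\eps-(e^t|x|)^{2-N}$ and $U:=1*\underline u$.
Both vanish at $t=0$, and $Bd=0\ge BU$. Moreover,
$$
Ld=\eps(N-2)(e^t|x|)^{2-N},\qquad
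LU=\eps\underline u(\cdot,0)+1*L\underline u\le\eps f(\infty)|x|^{2-N}.
$$
So Lemma~\ref{comparison} applies to $d-\kappa U$ with $\kappa:=e^{-(N-2)T}/f(\infty)$, and on $\mathfrak K$ we obtain
\[
d\ge\kappa U\ge c\int_0^\tau(1+s/\eps)^{1-N/2}\,ds\ge c'\rho(\eps).\qedhere
\]
\end{proof}

\end{document}
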